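\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ph}{\varphi}

\begin{document}
\title{$\Z_3$-connectivity of graphs with small independence number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jaeger, Linial, Payan and Tarsi conjectured that every $5$-edge-connected graph is $\Z_3$-connected, which would imply Tutte's $3$-flow conjecture. We prove their conjecture for all graphs with independence number at most $4$, and for graphs with independence number at most $5$ and order at least $30$. This carries the theorems of Li, Luo and Wang from nowhere-zero $3$-flows to $\Z_3$-connectivity, a problem they raised, and increases the bound on the independence number by one in both theorems. The proof uses a short sequence of triangle liftings, controlled by Jafari's edge bound for reduced graphs. Both conjectures remain open in general.
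\end{abstract}

\section{Introduction}

All graphs are finite. Parallel edges are allowed, and loops are deleted when they arise. We write $\alpha(G)$ for the independence number of $G$ and $\delta(G)$ for its minimum degree. For $S\subseteq V(G)$, let $e(S)$ be the number of edges of $G[S]$, and let $\partial(S)$ be the set of edges with exactly one end in $S$. A graph is \emph{odd-$5$-edge-connected} if it has no edge-cut of size $1$ or $3$.

A \emph{boundary} of $G$ is a function $b:V(G)\to\Z_3$ whose values sum to zero. An orientation \emph{realizes} $b$ if $d^+(v)-d^-(v)\equiv b(v)\pmod 3$ for all $v$. A graph has a nowhere-zero $3$-flow exactly when the zero boundary can be realized. It is \emph{$\Z_3$-connected} if every boundary can be realized. The two main problems on these notions are the following.

\begin{conjecture}[Tutte, see \cite{BM}]\label{con:T}
Every $4$-edge-connected graph has a nowhere-zero $3$-flow.
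\end{conjecture}

\begin{conjecture}[Jaeger et al.\ \cite{JLPT}]\label{con:J}
Every $5$-edge-connected graph is $\Z_3$-connected.
\end{conjecture}

By a theorem of Kochol \cite{Kochol}, Conjecture \ref{con:J} implies Conjecture \ref{con:T}. Thomassen \cite{Thomassen} showed that edge-connectivity $8$ forces $\Z_3$-connectivity, and Lov\'asz, Thomassen, Wu and Zhang \cite{LTWZ} lowered this to $6$. Recently Jafari \cite{Jafari} proved that three edge-disjoint spanning trees suffice.

Graphs with independence number at most $2$ were treated by Luo, Miao and Xu \cite{LMX} for $3$-flows, and by Yang, Li and Li \cite{YLL} for $\Z_3$-connectivity. For $3$-flows one can go further.

\begin{theorem}[Li, Luo and Wang \cite{LLW}]\label{thm:LLW}
An odd-$5$-edge-connected graph $G$ has a nowhere-zero $3$-flow if $\alpha(G)\le3$, or if $\alpha(G)\le4$ and $|V(G)|\ge21$.
\end{theorem}

The proof of Theorem \ref{thm:LLW} splits off vertices, a step that is not available for arbitrary boundaries, and an analogue for $\Z_3$-connectivity was left open in \cite{LLW}. We prove such an analogue, with both bounds on $\alpha$ increased by one.

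\begin{theorem}\label{thm:four}
Every $5$-edge-connected graph $G$ with $\alpha(G)\le4$ is $\Z_3$-connected.
\end{theorem}

\begin{theorem}\label{thm:five}
Every $5$-edge-connected graph $G$ with $\alpha(G)\le5$ and $|V(G)|\ge30$ is $\Z_3$-connected.
\end{theorem}

The edge-connectivity in Theorem \ref{thm:four} cannot be lowered. As noted in \cite{LLW}, an example in \cite{JLPT} is $4$-edge-connected, has independence number $3$, and is not $\Z_3$-connected.

Both theorems come from the next statement, in which $G$ itself may have any independence number. The subgraph $H$ may be a single vertex.

\begin{theorem}\label{thm:main}
Let $H$ be a $\Z_3$-connected subgraph of a graph $G$, and suppose that $\alpha(G-V(H))\le4$.
\begin{itemize}
\item[(i)] If $G$ is $5$-edge-connected, then $G$ is $\Z_3$-connected.
\item[(ii)] If $G$ is odd-$5$-edge-connected, then $G$ has a nowhere-zero $3$-flow.
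\end{itemize}
\end{theorem}

Part (ii) is a by-product of the proof of (i). It removes the order restriction from Theorem \ref{thm:LLW}.

\medskip\noindent
{\bf Remark.} Jafari's edge bound (Theorem \ref{thm:J} below) shows that a smallest counterexample to Conjecture \ref{con:J} has at least $14$ vertices. Together with the results of \cite{LLW}, this already settles the case $\alpha\le3$. For $\alpha\le4$ the bound is no longer enough, and our contribution is to apply it to graphs obtained by a few liftings. The method relies on a bound on the order of a smallest counterexample. It does not prove Conjecture \ref{con:T} or \ref{con:J}, and it leaves the graphs with $\alpha=5$ and fewer than $30$ vertices undecided.

\medskip
Section 2 collects the tools and develops the lifting method. Section 3 contains the proofs of the three theorems.

\section{Preliminaries}

\subsection{Tools}

The maximal $\Z_3$-connected subgraphs of a graph partition its vertex set. Contracting them gives its \emph{reduction}. A graph is \emph{reduced} if it has no $\Z_3$-connected subgraph with more than one vertex. The reduction of any graph is reduced, and so is every subgraph of a reduced graph. The wheel $W_4$ is a $4$-cycle together with a vertex joined to all four of its vertices.

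\begin{lemma}[\cite{JLPT,Lai,DXY}]\label{lem:basic}
\begin{itemize}
\item[(i)] Let $H$ be a $\Z_3$-connected subgraph of $G$. Then $G$ is $\Z_3$-connected if and only if $G/H$ is, and $G$ has a nowhere-zero $3$-flow if and only if $G/H$ has one.
\item[(ii)] The $2$-cycle, $W_4$, and $K_n$ for $n\ge5$ are $\Z_3$-connected.
\end{itemize}
\end{lemma}

Thus reduced graphs are simple and contain neither $W_4$ nor $K_5$. Also, a vertex outside a maximal $\Z_3$-connected subgraph sends at most one edge to it.

\begin{theorem}[Luo et al.\ \cite{Ore}]\label{thm:Ore}
A simple graph on $n\ge7$ vertices in which $d(u)+d(v)\ge n$ for all nonadjacent $u,v$ is $\Z_3$-connected.
\end{theorem}

\begin{lemma}[Li, Luo and Wang \cite{LLW}]\label{lem:LLW}
\begin{itemize}
\item[(i)] A reduced graph on $2,3,4,5,6,7$ vertices has at most $1,3,6,8,11,13$ edges, respectively.
\item[(ii)] A reduced graph with $\alpha\le2$ has at most $8$ vertices.
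\item[(iii)] Let $a,b,c,d$ span a $K_4$ that is a proper subgraph of a connected graph $G$. Form $G'$ by deleting its six edges, identifying $a$ with $b$ and $c$ with $d$, and joining the two new vertices by one edge. If $G'$ is $\Z_3$-connected, then so is $G$. If $G'$ has a nowhere-zero $3$-flow, then so does $G$.
\end{itemize}
\end{lemma}

To \emph{lift} two edges $zx,zy$ is to replace them by a new edge $xy$. A boundary that is realizable after a lifting was realizable before it.

\begin{lemma}[Zhang \cite{Zhang}]\label{lem:Zhang}
In an odd-$5$-edge-connected graph, every vertex of even degree at least $4$ has a pair of edges whose lifting leaves the graph odd-$5$-edge-connected.
\end{lemma}

\begin{theorem}[Jafari \cite{Jafari}]\label{thm:J}
A reduced graph on $n\ge5$ vertices has at most $3n-7$ edges.
\end{theorem}

Since this bound drives our argument, we include a short derivation. It uses the correction principle of \cite{Jafari}, in the following form due to Naserasr \cite[Section 3]{Naserasr}.

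\begin{quote}
Let $p(e)$ be the edge probabilities of a random spanning tree of a connected graph, and let $\beta$ be a real function on the vertices whose sum is an integer. Then there are real edge values $h$ with $|h(e)|\le p(e)/2$ whose net outflow at each vertex $v$ is congruent to $\beta(v)$ modulo $1$.
\end{quote}

\begin{proof}[Proof of Theorem \ref{thm:J}]
Take a counterexample $G$ with $n$ minimum, and delete edges until exactly $3n-6$ remain. Put $c=3/\binom n2$. On the complete graph with vertex set $V(G)$, let $p=(1+c)/3$ on the edges of $G$ and $p=c/3$ on the other edges. Then $p$ sums to $n-1$. Every set $S$ with $|S|\ge3$ satisfies $e(S)\le3|S|-6$, so $p$ sums to at most $|S|-1$ inside $S$. This also holds for $|S|=2$. Hence $p$ lies in the spanning tree polytope \cite{Edmonds}.

Given a boundary $b$, choose integers $\ell_0(v)$ congruent to $b(v)$ modulo $3$ and to $d(v)$ modulo $2$. Their sum is divisible by $6$. Apply the principle to $\beta=\ell_0/6$, and let $\ell(v)$ be the net outflow of $6h$ at $v$. Then $\ell\equiv\ell_0\pmod6$, the sum of $\ell$ is zero, and for every $S$,
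\[
\Big|\sum_{v\in S}\ell(v)\Big|\le|\partial(S)|+\frac{cn^2}{4}<|\partial(S)|+2 .
\]
The left side has the parity of $|\partial(S)|$, so it is at most $|\partial(S)|$. By Hakimi's theorem \cite{Hakimi}, $G$ has an orientation with $d^+-d^-=\ell$. Thus $G$ is $\Z_3$-connected, a contradiction.
\end{proof}

\subsection{A lifting method to handle triangles}

Lifting two edges of a triangle to create a $2$-cycle is a standard device. We measure its effect by the potential
\[
\ph(G)=3(|V(G)|-1)-|E(G)|,
\]
in the spirit of Kostochka and Yancey \cite{KY}. By simplicity and Theorem \ref{thm:J}, a reduced graph $G$ on $n$ vertices satisfies
\begin{equation}\label{eq:phi}
\ph(G)\ge2\ \text{ if } n=2,\qquad \ph(G)\ge3\ \text{ if } n\in\{3,4\},\qquad \ph(G)\ge4\ \text{ if } n\ge5 .
\end{equation}
For $n=4$, equality holds only for $K_4$.

\begin{lemma}\label{lem:lift}
Let $xyz$ be a triangle in a reduced graph $\Gamma$, and let $\Gamma^\circ$ arise by lifting $zx,zy$. Then $\Gamma^\circ$ has exactly one maximal $\Z_3$-connected subgraph with more than one vertex. Its vertex set $X$ contains $x$ and $y$, and $X\ne V(\Gamma)$. The reduction $\Gamma'=\Gamma^\circ/X$ satisfies
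\begin{equation}\label{eq:step}
\ph(\Gamma')\le\ph(\Gamma)+2-\ph(\Gamma[X]).
\end{equation}
Each vertex outside $X$ has the same degree in $\Gamma'$ as in $\Gamma$, except that $z$ loses $2$. No vertex outside $X\cup\{z\}$ has two neighbors in $X$.
\end{lemma}

\begin{proof}
The new edge lies in a $2$-cycle. Since $\Gamma$ is reduced, every $\Z_3$-connected subgraph of $\Gamma^\circ$ with more than one vertex contains the new edge. This gives existence and uniqueness. If $X=V(\Gamma)$, then $\Gamma$ would be $\Z_3$-connected, which is impossible.

The graph $\Gamma'$ has $|X|-1$ fewer vertices than $\Gamma$. It has $e_\Gamma(X)+2$ fewer edges if $z\notin X$, and $e_\Gamma(X)$ fewer edges otherwise. This gives \eqref{eq:step}. The statement on degrees is immediate, and the last statement follows from maximality.
\end{proof}

We call the passage from $\Gamma$ to $\Gamma'$ a \emph{step} at $z$. The set $X$ is the \emph{absorbed set}, its image in $\Gamma'$ is the \emph{root}, and $z$ is the \emph{lifted vertex}. The last sentence of Lemma \ref{lem:lift} gives the following.
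\begin{equation}\label{eq:tree}
\parbox{0.85\textwidth}{If the neighborhood of $x$ contains a tree $T$ in which $z$ is a leaf adjacent to $y$, then $X$ contains $x$ and $V(T)-z$. In particular, $|X|\ge|V(T)|$.}
\end{equation}

A \emph{diamond} is a subgraph, not necessarily induced, formed by two triangles with a common edge. The ends of that edge are its \emph{centers}, and the other two vertices are its \emph{tips}.

\begin{corollary}\label{cor:one}
Let $\Gamma$ be reduced with $\delta(\Gamma)\ge4$. For every step, $\Gamma'$ has at least five vertices and $\ph(\Gamma[X])\le\ph(\Gamma)-2$. In particular, if $\Gamma$ contains a diamond, then $\ph(\Gamma)\ge5$.
\end{corollary}

\begin{proof}
Suppose the simple graph $\Gamma'$ has at most four vertices. It has no vertex of degree at least $4$, so it consists of the root and $z$. But $z$ has degree at least $2$, a contradiction. Hence $\ph(\Gamma')\ge4$, and \eqref{eq:step} gives the inequality. A step at a tip of a diamond absorbs at least three vertices, so in that case $\ph(\Gamma[X])\ge3$.
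\end{proof}

Now let $G_0$ be reduced with $\delta(G_0)\ge5$. An \emph{absorbing sequence} is a sequence $G_0,G_1,\dots,G_k$ in which each graph arises from the previous one by a step. In every step after the first, we require that $x$ is the current root and that $z$ has not been lifted before. The vertices of $G_k$ other than the root are then vertices of $G_0$. At most $k$ of them have been lifted. These have degree at least $3$, and the others have degree at least $5$.

\begin{lemma}\label{lem:seq}
Let $G_0,\dots,G_k$ be an absorbing sequence with $k\in\{1,2\}$.
\begin{itemize}
\item[(i)] $\ph(G_k)\ge4$.
\item[(ii)] Suppose that $\ph(G_k)=4$, that $|V(G_k)|\ge8$, and that no lifted vertex is adjacent to the root of $G_k$. Then the neighbors of the root induce a graph of maximum degree at most $1$.
\end{itemize}
\end{lemma}

\begin{proof}
Every term after $G_0$ in an absorbing sequence, of any length, is simple and has a vertex of degree at least $3$. So it has at least four vertices. If it has exactly four, its three vertices other than the root have all been lifted. This is impossible for $k\le2$, and (i) follows from \eqref{eq:phi}.

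For (ii), suppose the neighborhood of the root contains a path on three vertices. Extend the sequence by a step at an end of this path. By \eqref{eq:tree}, the absorbed set $X$ has at least three vertices. By \eqref{eq:step},
\[
\ph(G_{k+1})+\ph(G_k[X])\le6 .
\]
Both terms are at least $3$, so both equal $3$. By \eqref{eq:phi}, $G_{k+1}$ and $X$ have at most four vertices each. Hence $|V(G_k)|\le7$, a contradiction.
\end{proof}

\subsection{Small graphs}

\begin{lemma}\label{lem:89}
A reduced graph on $8$ vertices has at most $16$ edges, and one on $9$ vertices has at most $19$ edges.
\end{lemma}

\begin{proof}
A reduced graph with $8$ vertices and $17$ edges would have minimum degree at least $4$ by Lemma \ref{lem:LLW}(i). This contradicts Theorem \ref{thm:Ore}.

Suppose $\Gamma$ is reduced with $9$ vertices and $20$ edges. Then $\delta(\Gamma)\ge4$ and $\ph(\Gamma)=4$, so $\Gamma$ has no diamond by Corollary \ref{cor:one}. In a diamond-free graph, a vertex outside a triangle has at most one neighbor in it. Together with Mantel's theorem, this shows that six vertices span at most $9$ edges. If $\Gamma$ had a triangle, it would therefore have at most $3+6+9=18$ edges. So $\Gamma$ is triangle-free, and $\Gamma=K_{4,5}$ by Mantel's theorem. But $K_{4,4}$ is $\Z_3$-connected by Theorem \ref{thm:Ore}.
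\end{proof}

Lemmas \ref{lem:LLW}(i) and \ref{lem:89} show that, in a reduced graph with minimum degree at least $5$,
\begin{equation}\label{eq:cut}
|\partial(S)|\ge5|S|-2e(S)\ge8\qquad\text{whenever } 2\le|S|\le8 .
\end{equation}

\begin{lemma}\label{lem:K4free}
Let $\Gamma$ be a reduced graph with $n$ vertices and no $K_4$.
\begin{itemize}
\item[(i)] If $\alpha(\Gamma)\le2$, then $\delta(\Gamma)\ge n-4$ and $n\le7$.
\item[(ii)] If $\alpha(\Gamma)\le3$, then $\delta(\Gamma)\ge n-8$ and $n\le12$.
\item[(iii)] If $5\le n\le9$, then $\ph(\Gamma)\ge5$.
\end{itemize}
\end{lemma}

\begin{proof}
In (i), the non-neighbors of a vertex form a clique, so there are at most three of them. An induced subgraph on $8$ vertices would then contradict Theorem \ref{thm:Ore}.

In (ii), a vertex has at most seven non-neighbors by (i). An induced subgraph on $13$ vertices would have minimum degree at least $5$, hence at least $33$ edges. This contradicts Theorem \ref{thm:J}.

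For (iii), a simple graph with $5$ vertices and $8$ edges contains $K_4$ or $W_4$. One with $6$ vertices and $11$ edges has a vertex of degree at most $3$, and deleting it leads to the previous case. For $7\le n\le9$, use Lemmas \ref{lem:LLW}(i) and \ref{lem:89}.
\end{proof}

\begin{lemma}\label{lem:ten}
Let $\Gamma$ be a simple diamond-free graph with $\alpha(\Gamma)\le3$. If $\Gamma$ has $10$ vertices, then it has at least $18$ edges. If it has $11$ vertices, then it has at least $22$ edges.
\end{lemma}

\begin{proof}
Consider first a diamond-free graph with $\alpha\le2$ and at least six vertices. It contains a triangle. Any two other vertices have a common non-neighbor in that triangle, so they are adjacent. Hence the graph consists of two disjoint triangles and a matching between them.

It follows that every vertex of $\Gamma$ has at most six non-neighbors. This proves the lemma, except when $\Gamma$ has $10$ vertices and a vertex $u$ of degree $3$. In that case the non-neighbors of $u$ form two triangles $T_1,T_2$ with a matching between them, and $N(u)$ spans at most one edge.

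Let $p,q\in N(u)$ be nonadjacent. Each has at most one neighbor in $T_i$, so the set $T_i'$ of their common non-neighbors in $T_i$ is nonempty. Since $\alpha(\Gamma)\le3$, every vertex of $T_1'$ is adjacent to every vertex of $T_2'$. Thus $T_1'$ and $T_2'$ are single vertices joined by a matching edge. In particular, $p$ and $q$ have exactly one neighbor each in each triangle, and these neighbors are distinct.

So $N(u)$ sends six edges to $T_1\cup T_2$. Its three vertices have distinct neighbors in $T_1$: for an adjacent pair, a common neighbor would form a diamond with $u$. Hence different nonadjacent pairs in $N(u)$ give different matching edges. The matching and $N(u)$ therefore contain at least three edges together, and $|E(\Gamma)|\ge3+6+6+3=18$.
\end{proof}

\section{Proofs of Theorems \ref{thm:four}, \ref{thm:five} and \ref{thm:main}}

The next two lemmas show that the contraction in Lemma \ref{lem:LLW}(iii) can always be applied to a smallest counterexample. In both, \emph{$G$ is a reduced graph with $\delta(G)\ge5$, and $\rho$ is a vertex with $\alpha(G-\rho)\le4$.}

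\begin{lemma}\label{lem:split}
If $a,b,c,d$ span a $K_4$ in $G$, then every edge-cut separating $\{a,b\}$ from $\{c,d\}$ has at least $8$ edges.
\end{lemma}

\begin{proof}
Suppose such a cut has at most $7$ edges, and let $S\ni a,b$ and $T\ni c,d$ be its sides. By \eqref{eq:cut}, both sides have at least $9$ vertices.

If $|S|=9$, then Lemma \ref{lem:89} forces $e(S)=19$ and $d(v)=5$ for all $v\in S$. The adjacent vertices $a,b$ then have degree at most $3$ in $G[S]$. Deleting them leaves $7$ vertices and at least $14$ edges, contrary to Lemma \ref{lem:LLW}(i). Hence $|S|\ge10$, and likewise $|T|\ge10$.

By symmetry, assume $\rho\in T$. By Lemma \ref{lem:LLW}(ii), $T-\rho$ contains an independent set $I$ of size $3$. At most three edges of the cut lie outside the $K_4$, so at most five vertices of $S$ have a neighbor in $T$. At least five vertices of $S$ remain, and two of them are nonadjacent because $G$ has no $K_5$. With $I$, they form an independent set of size $5$ in $G-\rho$, a contradiction.
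\end{proof}

\begin{lemma}\label{lem:K4}
$G$ contains a $K_4$.
\end{lemma}

\begin{proof}
Suppose not. Write $n=|V(G)|$, $m=|E(G)|$ and $\ph=\ph(G)$, and put $\varepsilon=\sum_v(d(v)-5)\ge0$. Then $\ph\ge4$ by \eqref{eq:phi}, and
\begin{equation}\label{eq:excess}
n=2\ph+6+\varepsilon .
\end{equation}

\medskip\noindent
{\bf (I)} $\ph\ge5$.

Suppose $\ph=4$. By Corollary \ref{cor:one}, $G$ has no diamond, and every step absorbs exactly two vertices. Since $\rho$ has at least five neighbors, it lies in a triangle $\rho yz$. For each vertex $s$ of this triangle, let $B_s$ be its set of neighbors outside the triangle. The three sets are pairwise disjoint, and each has at least three vertices.

A step at any vertex of the triangle gives a graph $G_1$ with $\ph(G_1)=4$. The neighborhood of its root is the union of the two sets belonging to the other two vertices. By Lemma \ref{lem:seq}(ii), the union of any two of $B_\rho,B_y,B_z$ therefore induces a graph of maximum degree at most $1$.

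The vertex $z$ has no neighbor in $B_\rho\cup B_y$, so this set has independence number at most $3$. It follows that it has exactly six vertices and induces a perfect matching. Exchanging $y$ and $z$ gives $|B_z|=3$.

Put $B=B_\rho\cup B_y\cup B_z$, and let $O$ be the set of vertices outside $B\cup\{\rho,y,z\}$. Each $o\in O$ is adjacent to both ends of one of the three matching edges in $B_\rho\cup B_y$. Otherwise $o$, $z$ and one suitable end of each of these edges would be independent. As there is no diamond, $|O|\le3$. Thus $n\le15$, and $\varepsilon\le1$ by \eqref{eq:excess}. At most $16$ edges join $B$ to $O$, so
\[
2e(B)\ge9\cdot4-16=20 .
\]
But each vertex of $B$ has at most two neighbors in $B$, so $2e(B)\le18$. This proves (I).

\medskip\noindent
{\bf (II)} $16\le n\le18$, and $\rho$ has a neighbor of degree $5$.

The lower bound follows from \eqref{eq:excess}. Since $\varepsilon\le n-16$, there is a vertex $v\ne\rho$ of degree $5$. Its non-neighbors other than $\rho$ induce a graph with $\alpha\le3$, so there are at most $12$ of them by Lemma \ref{lem:K4free}(ii). Hence $n\le19$ and $\varepsilon\le3$. We may therefore choose $v$ adjacent to $\rho$, and then the same count gives $n\le18$. This proves (II).

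\medskip
Fix such a neighbor $v$. Let $W$ be its set of non-neighbors, and put $t=e(N(v))$. Then $|W|=n-6$ and $\alpha(G[W])\le3$. Counting the edges that meet $N(v)$ gives
\begin{equation}\label{eq:W}
3n-3-\ph=m=e(W)+\sum_{u\in N(v)}d(u)-t\ \ge\ e(W)+25-t .
\end{equation}
Corollary \ref{cor:one} and \eqref{eq:phi}, together with the absence of $K_4$, give the following.
\begin{equation}\label{eq:three}
\text{If $\ph=5$, then every step applied to $G$ absorbs at most three vertices.}
\end{equation}

\medskip\noindent
{\bf (III)} $n\le17$. Consequently $\ph=5$ and $\varepsilon=n-16\le1$.

Suppose $n=18$, so that $\ph\in\{5,6\}$. By Lemma \ref{lem:K4free}(ii), $G[W]$ has minimum degree at least $4$. Thus $e(W)\ge24$, and \eqref{eq:W} gives $t\ge\ph-2$. Note that no neighborhood in $G$ contains a triangle or a $4$-cycle.

First let $\ph=6$, so that $G$ is $5$-regular. As $t\ge4$, the graph $G[N(v)]$ is connected. By \eqref{eq:tree}, some step absorbs a set $X$ with $|X|\ge5$. Corollary \ref{cor:one} gives $\ph(G[X])\le4$ and $|V(G)-X|\ge4$. By Lemma \ref{lem:K4free}(iii), $|X|\ge10$. Now \eqref{eq:cut} applies to $V(G)-X$, and
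\[
2\ph(G[X])=|X|-6+|\partial(X)|\ge12,
\]
a contradiction.

Next let $\ph=5$. By \eqref{eq:tree} and \eqref{eq:three}, every component of every neighborhood has at most three vertices. Hence $t\le3$, and \eqref{eq:W} forces $e(W)=24$. So $G[W]$ is $4$-regular. Take $u\in W$. Its seven non-neighbors in $W$ span at least $11$ edges, by Lemma \ref{lem:K4free}(i). Its four neighbors in $W$ therefore span at least $11+16-24=3$ edges. They contain no triangle, so they induce a connected graph on four vertices. This contradiction proves (III).

\medskip\noindent
{\bf (IV)} $G$ contains a diamond.

Otherwise $t\le2$. Then \eqref{eq:W} gives $e(W)\le17$ if $n=16$, and $e(W)\le20$ if $n=17$. Both contradict Lemma \ref{lem:ten}.

\medskip\noindent
{\bf The final step.} Take a diamond with centers $x,y$ and tips $z,w$. The tips are nonadjacent. For each of its vertices $s$, let $B_s$ be the set of neighbors of $s$ outside the diamond. By \eqref{eq:three}, the step at $z$ in the triangle $xyz$ absorbs exactly $\{x,y,w\}$. So $B_x,B_y,B_w$ are pairwise disjoint. The symmetric step at $w$ shows that $z$ has no neighbor in $B_x\cup B_y$.

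Let $G_1$ be the result of the step at $z$. By \eqref{eq:step} and Lemma \ref{lem:seq}(i), $\ph(G_1)=4$. The neighborhood of its root is $M=B_x\cup B_y\cup B_w$, and $|M|\ge2+2+3=7$. By Lemma \ref{lem:seq}(ii), $G[M]$ has maximum degree at most $1$.

We claim that $G[M]$ has an edge $ab$ such that $b$ is not adjacent to $z$. If not, all edges of $G[M]$ lie inside $B_w$. If $\rho\in B_x\cup B_y$, take three other vertices of $B_x\cup B_y$ and two nonadjacent vertices of $B_w$. Otherwise take four vertices of $B_x\cup B_y$ and one vertex of $B_w-\rho$. In both cases we obtain an independent set of size $5$ in $G-\rho$. This proves the claim.

Apply to $G_1$ the step at $a$ in the triangle formed by $a$, $b$ and the root, and call the result $G_2$. By Lemma \ref{lem:seq}(i), \eqref{eq:phi} and \eqref{eq:step}, this step absorbs only the root and $b$, and $\ph(G_2)=4$. Thus $G_2$ has $n-3\ge13$ vertices.

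Let $M'$ be the neighborhood of the root of $G_2$. It is the disjoint union of $M-\{a,b\}$ and the neighbors of $b$ in $G_1$ other than $a$ and the root. Hence $|M'|\ge5+3=8$, and neither $a$ nor $z$ lies in $M'$. By Lemma \ref{lem:seq}(ii), each vertex of $M'$ has at most one neighbor in $M'$.

Let $U$ consist of the vertices of $G_2$ other than the root and those in $M'$. Each vertex of $M'$ has degree at least $5$, so it has at least three neighbors in $U$. Thus at least $24$ edges join $M'$ to $U$. On the other hand, $|U|\le n-12\le5$, and $U$ contains both lifted vertices $a$ and $z$. The degrees in $U$ therefore sum to at most
\[
5\cdot5+\varepsilon-4\le22 .
\]
This contradiction proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Contraction preserves both connectivity hypotheses. By Lemma \ref{lem:basic}(i), we may therefore assume that $H$ is a single vertex $\rho$. The property of having a vertex $\rho$ with $\alpha(G-\rho)\le4$ is preserved by contractions, with $\rho$ replaced by its image.

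Choose a counterexample $G$ to (i) or to (ii), with $|V(G)|$ minimum for that statement. Then $G$ is connected, and it is reduced by Lemma \ref{lem:basic}(i).

In case (i), clearly $\delta(G)\ge5$. In case (ii), suppose a vertex $u$ has even degree. By Lemma \ref{lem:Zhang}, we can lift pairs of its edges until it has degree $2$, and then suppress it, keeping the graph odd-$5$-edge-connected. The result is $G-u$ with some edges added, so it is a smaller counterexample. (If $u=\rho$, any remaining vertex can serve as $\rho$.) Hence all degrees are odd, and again $\delta(G)\ge5$.

By Lemma \ref{lem:K4}, some vertices $a,b,c,d$ span a $K_4$. Form $G'$ as in Lemma \ref{lem:LLW}(iii). It is obtained from a contraction of $G$ by deleting three of four parallel edges, so $\alpha(G'-\rho')\le4$ for the image $\rho'$ of $\rho$.

A cut of $G'$ that does not separate the two new vertices is a cut of $G$. A cut that does separate them has at least $8-3=5$ edges, by Lemma \ref{lem:split}. Thus $G'$ satisfies the same connectivity hypothesis as $G$. By minimality the conclusion holds for $G'$, and by Lemma \ref{lem:LLW}(iii) it holds for $G$, a contradiction.
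\end{proof}

Theorem \ref{thm:four} follows by taking $H$ to be any vertex. For Theorem \ref{thm:five} we need one more lemma.

\begin{lemma}\label{lem:six}
Let $k\ge1$. If $\alpha(G)\le k$ and $G$ has no $\Z_3$-connected subgraph on six or more vertices, then $|V(G)|\le6k-1$.
\end{lemma}

\begin{proof}
For $k=1$ this follows from Lemma \ref{lem:basic}(ii). Let $k\ge2$. By Theorem \ref{thm:J}, the reduction of $G$ has a vertex of degree at most $5$. It corresponds to a subgraph of $G$ with $h\le5$ vertices and at most five outgoing edges. Some vertex $u$ of this subgraph meets at most $\lfloor5/h\rfloor$ of those edges. So $u$ and its neighbors form a set of at most $h+\lfloor5/h\rfloor\le6$ vertices. Deleting this set leaves independence number at most $k-1$, and induction applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:five}]
By Lemma \ref{lem:six}, $G$ has a maximal $\Z_3$-connected subgraph $H$ with at least six vertices. We now argue as in \cite{LLW}. Each vertex outside $H$ has at most one neighbor in $H$. An independent set of size $5$ in $G-V(H)$ could therefore be extended by a vertex of $H$, contradicting $\alpha(G)\le5$. Hence $\alpha(G-V(H))\le4$, and Theorem \ref{thm:main}(i) completes the proof.
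\end{proof}

\end{document}
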